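\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\nab}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bmu}{\bar\mu}
\newcommand{\indic}{\mathbf{1}}
\let\div\relax
\DeclareMathOperator{\div}{\mathsf{div}}
\DeclareMathOperator{\sgn}{sgn}

\title{On clogged diffusions with fractional pressure:\\ measure data, sharp regularization, and shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

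\begin{document}
\maketitle

\begin{abstract}
We consider the porous medium equation with fractional pressure and mobility $\mu^{-m}$, $m>0$, on the $d$-dimensional torus. We construct a global weak solution from every nonzero nonnegative finite measure, and prove that it becomes bounded in finite time. This happens instantaneously for all data if and only if $md\le\al$, where $\al\in(0,2)$ is the order of the diffusion, and we find the optimal rates. Once bounded, the solution is smooth if $\al\ge1$. If $\al<1$, smooth positive data can develop shocks.
\end{abstract}

\section{Introduction.}

The subject of this article is the clogged diffusion equation
\begin{equation}\label{eq:main}
\begin{cases}
\p_t\mu-\div(\mu^{-m}\nab\g\ast\mu)=0,\quad (t,x)\in\R_+\times\T^d,\quad m>0,\\
\mu\vert_{t=0}=\mu_0.
\end{cases}
\end{equation}
Here $\T^d=\R^d/\mathbb Z^d$ with $d\ge1$, and $\g$ is the periodic Riesz potential: it has zero mean, and $|\nab|^{d-s}\g$ is a positive multiple of $\delta_0-1$, with $d-2<s<d$. The mobility is infinite in vacuum and vanishes where the density is infinite. The behavior of solutions is governed by the two numbers
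\[
\al:=s-d+2\in(0,2),\qquad \ga:=\frac{md}{\al}.
\]

\subsection{Related works.}

\paragraph{Positive powers of the density.}
For the flux $\mu\nab\g\ast\mu$, solutions were constructed by Caffarelli and V\'azquez \cite{CV}, and shown to be bounded and H\"older continuous in \cite{CSV,CV2}. For $\mu^q\nab\g\ast\mu$ with $q>0$, Stan, del Teso and V\'azquez \cite{STV} proved existence on $\R^d$ for measure data; see \cite{TGJ} for a recent account. The Coulomb case $\al=0$ is studied in \cite{CGV} for radial solutions and in \cite{CE} on the torus. These two papers use a Hamilton--Jacobi formulation for the mass function or for the integrated decreasing rearrangement. Proposition \ref{prop:decay} below is a fractional relative of that idea.

\paragraph{The clogged regime.}
The only existence theorem for \eqref{eq:main} that we know of is due to Chodron de Courcel \cite[Theorem 1.2]{CdC}. It requires $\mu_0$ to have finite energy and, if $\ga\ge1$, to belong to $L^p$ for some $p>\ga$. The solution is then bounded from above and from below at positive times. We take from \cite{CdC} the viscous approximation and the spatially constant lower barrier. That paper also asks whether diffusion prevents shocks, and leaves higher regularity open.

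\paragraph{Other diffusions.}
For $\al=2$, \eqref{eq:main} is the usual fast diffusion equation. When $\ga\ge1$ and $m<1$, a Dirac mass then does not diffuse at all \cite{BF}. For $\p_tu+(-\D)^{\al/2}u^{1-m}=0$ on $\R^d$, there is no smoothing from $L^1$ at $\ga=1$ \cite{BPQ}. We shall see that \eqref{eq:main} behaves differently. Its regularity threshold, on the other hand, is that of the fractal Burgers equation \cite{ADV,KNS}.

\subsection{Main results.}

Unless otherwise stated, the constants $c,C>0$ depend only on $d,\al,m$. Multiplying $\g$ by a constant only changes the unit of time. We normalize it so that, for smooth periodic $u$,
\begin{equation}\label{eq:whole}
\D\g\ast u(x)=\al\int_{\R^d}\frac{u(y)-u(x)}{|x-y|^{d+\al}}dy,\qquad
\nab\g\ast u(x)=\int_{\R^d}\frac{(y-x)(u(y)-u(x))}{|x-y|^{d+\al}}dy,
\end{equation}
with principal values at $x$ and at infinity. On the torus, these formulas read
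\[
\D\g\ast u(x)=\mathrm{p.v.}\!\int_{\T^d}K(z)(u(x+z)-u(x))dz,\qquad
\nab\g\ast u(x)=\int_{\T^d}G(z)(u(x+z)-u(x))dz.
\]
The kernels $K=\D\g$ and $G=-\nab\g$ are smooth away from $0$, respectively even and odd, and
\[
K(z)\asymp|z|^{-d-\al},\qquad |G(z)|+|z||\nab G(z)|\le C|z|^{1-d-\al},
\]
where $|z|$ is the distance to $0$ in $\T^d$. Given a measure with Lebesgue decomposition $\mu=f\,dx+\mu^{\rm sing}$, we set
\begin{equation}\label{eq:field}
\nab\g\ast\mu(x):=\int_{\T^d}G(y-x)\big(d\mu(y)-f(x)dy\big)
\end{equation}
wherever this integral converges absolutely. As $G$ is odd, this is the usual principal value. It agrees with the distributional convolution if $\al<1$ or if $\mu\in H^{\al/2}$. Since the mobility vanishes at infinite density, only $f$ carries a flux.

\begin{mydef}
A \emph{weak solution} to \eqref{eq:main} is a weakly-$*$ continuous curve $\mu:[0,\infty)\to\mathcal M_+(\T^d)$ with $\mu(0)=\mu_0$, such that $f>0$ and \eqref{eq:field} converges absolutely for a.e.\ $(t,x)$, the field $J:=f^{-m}\nab\g\ast\mu$ is in $L^1((0,T)\times\T^d)$ for all $T$, and $\p_t\mu=\div J$ in distributions.
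\end{mydef}

We introduce the mass above the level $k>0$, its dissipation, and the energy:
\begin{gather*}
U(k,\mu):=\int(f-k)_+dx+\mu^{\rm sing}(\T^d),\qquad E(\mu):=\frac12\sum_{n\ne0}\hat\g(n)|\hat\mu(n)|^2\in[0,\infty],\\
D(k,f):=k^{-m}\iint_{f(y)\le k<f(x)}(f(x)-f(y))K(x-y)\,dxdy.
\end{gather*}
The \emph{waiting time} of a solution is $T_*:=\inf\{\tau>0:\sup_{t\ge\tau}\|\mu(t)\|_{L^\infty}<\infty\}$.

\begin{thm}[Existence]\label{thm:exist}
Let $d\ge1$, $0<\al<2$, $m>0$, and let $\mu_0\in\mathcal M_+(\T^d)$ have mass $\bmu>0$. Then \eqref{eq:main} has a weak solution with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item (mass and flux) $\mu(t)$ has mass $\bmu$ for all $t$, and $\int_0^t\!\int|J|\le C\bmu\,(t/\bmu^m)^{\frac1{2+2m}}$ for $t\le\bmu^m$.
\item (lower barrier) $\mu(t)\ge\Phi(t)$ for all $t$, where $\dot\Phi=c\,\Phi^{-m}(\bmu-\Phi)$ and $\Phi(0)=0$.
\item (entropy dissipation) For $\tau=0$ and a.e.\ $\tau>0$, all $t>\tau$ and all $k>0$,
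\[
U(k,\mu(t))+\int_\tau^tD(k,f)\,dt'\le U(k,\mu(\tau)).
\]
\item (energy dissipation) For $\tau=0$ and all $\tau>T_*$, and all $t>\tau$,
\[
E(\mu(t))+\int_\tau^t\!\!\int f^{-m}|\nab\g\ast\mu|^2dxdt'\le E(\mu(\tau)).
\]
\item (decay of the excess mass) With $\theta:=\frac\al{d+\al}$, for all $t>0$ and $2\bmu\le k_0<k_1$,
\begin{equation}\label{eq:master}
U(k_1,\mu(t))^\theta\le\bigg(U(k_0,\mu_0)^\theta-c\Big(t^{d/\al}\int_{k_0}^{k_1}\frac{dk}{k^\ga}\Big)^\theta\bigg)_+.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
For the times $\tau$ allowed there, point $(iii)$ contains the weak maximum principle, because $\mu\le k$ is equivalent to $U=0$, and $\mu\ge k$ to $U=\bmu-k$. Integrating it against $p(p-1)k^{p-2}dk$ gives the dissipation of the $L^p$ norms of \cite{CdC}. The choice $p=m+2$ shows that $\mu\in L^2_{loc}((T_*,\infty),H^{\al/2})$, so when $T_*=0$ our notion of solution is that of \cite{CdC}. Letting $k\to\infty$ shows that integrable data never create a singular part.
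\end{remark}

The solution is obtained as a limit point of the viscous approximation \eqref{eq:visc}. The next two theorems hold for every such limit point.

\begin{thm}[Sharp regularization]\label{thm:sharp}
For every $\mu_0$ and $t>0$, the following holds.
\begin{enumerate}[label=$(\roman*)$]
\item (subcritical case) If $\ga<1$, then $\|\mu(t)\|_{L^\infty}\le C\bmu+C(\bmu\,t^{-d/\al})^{\frac1{1-\ga}}$.
\item (critical case) If $\ga=1$, then $\|\mu(t)\|_{L^\infty}\le2\bmu\exp(C\bmu\,t^{-1/m})$.
\item (supercritical case) If $\ga>1$, then
\[
T_*\le C\inf_{k\ge2\bmu}\big(k^{\ga-1}U(k,\mu_0)\big)^{\al/d}\le C\bmu^m.
\]
In particular, $T_*=0$ if $\mu_0\in L^\ga$.
\item (weak $L^p$ data) If $p>\max(1,\ga)$, then $\|\mu(t)\|_{L^\infty}\le4\bmu+C_p\big(t^{-d/\al}\|\mu_0\|^p_{L^{p,\infty}}\big)^{\frac1{p-\ga}}$.
\end{enumerate}
The bounds $(i)$--$(iii)$ are optimal in the following sense.
\begin{enumerate}[label=$(\roman*)$,resume]
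\item (Dirac mass) If $\mu_0=\bmu\,\delta_0$ and $0<t\le c\bmu^m$, then
\[
\begin{cases}
\|\mu(t)\|_{L^\infty}\ge c(\bmu\,t^{-d/\al})^{\frac1{1-\ga}}&\text{if }\ga<1,\\
\|\mu(t)\|_{L^\infty}\ge c\bmu\exp(c\bmu\,t^{-1/m})&\text{if }\ga=1,\\
\mu(t)(\{0\})\ge\bmu/2&\text{if }\ga>1.
\end{cases}
\]
\item (critical singularity) If $\ga>1$ and $\mu_0=A|x|^{-d/\ga}$, then $\mu(t)\ge cA|x|^{-d/\ga}$ for $t\le cA^m$.
\end{enumerate}
\end{thm}

\begin{remark}
When $\ga>1$, a Dirac mass thus survives for a time comparable to $\bmu^m$, so measure-valued solutions do occur. By $(vi)$, the space $L^\ga$ in $(iii)$ cannot be replaced by $L^{\ga,\infty}$, nor by $L^p$ with $p<\ga$.
\end{remark}

\begin{thm}[Smoothness or shocks]\label{thm:reg}
Let $m>0$.
\begin{enumerate}[label=$(\roman*)$]
\item (smoothness) If $\al\ge1$, that is $s\ge d-1$, then for every $\mu_0$ the solution is $C^\infty$ on $(T_*,\infty)\times\T^d$.
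\item (shocks) If $\al<1$, then for every $T>0$ there is a smooth positive $\mu_0$ for which the solution is not continuous on $(0,T)\times\T^d$.
\end{enumerate}
\end{thm}

\begin{remark}
This answers the regularity question of \cite{CdC} for the solutions built there and here. The proof only needs two-sided bounds on the approximate solutions, and a smooth positive mobility whose derivative is injective. It therefore applies also to the fast diffusion $\mu^q\nab\g\ast\mu$, $0<q<1$, for which these bounds are in \cite[Section 4]{CdC}. We do not prove uniqueness of weak solutions.
\end{remark}

\section{Key estimates.}

The equation is invariant under $\mu\mapsto\la\mu(\la^{-m}t,x)$, so from now on $\bmu=1$. For $\ep>0$, consider
\begin{equation}\label{eq:visc}
\p_tu=\div(u^{-m}\nab\g\ast u)+\ep\D u,\qquad u(0)=e^{\ep\D}\mu_0.
\end{equation}
We write $u$ or $u_\ep$ for its solution, and $J_\ep:=u^{-m}\nab\g\ast u$. We shall often use that, for a smooth function $h(t,x)$, the function $\min_xh$ is locally Lipschitz, and its derivative is a.e.\ equal to $\p_th$ at any minimum point. The first lemma is essentially in \cite{CdC}.

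\begin{lemma}\label{lem:visc}
Problem \eqref{eq:visc} has a unique smooth positive global solution. It has mass $1$, its minimum is nondecreasing, its maximum is nonincreasing, and $u\ge\Phi(t)\ge c\min(t,1)^{\frac1{1+m}}$.
\end{lemma}

\begin{proof}
Replace $u^{-m}$ by a positive function $a(u)$, bounded together with all its derivatives, which equals $u^{-m}$ on the range of $u(0)$. Fix $(\al-1)_+<\sigma<1$. The map $u\mapsto a(u)\nab\g\ast u$ is locally Lipschitz from $C^\sigma$ to $L^\infty$, with linear growth. The operator $e^{t\ep\D}\div$ maps $L^\infty$ to $C^\sigma$ with norm $O_\ep(t^{-(1+\sigma)/2})$, which is integrable at $0$. Hence there is a unique global mild solution. It is smooth by bootstrap, since the flux loses less than one derivative. At a minimum point,
\[
\p_tu\ge a(u)\D\g\ast u\ge a(u)(\min K)(1-u)\ge0,
\]
and likewise $\p_tu\le0$ at a maximum point. The modification of the mobility is therefore never seen, and comparison of ODEs gives $u\ge\Phi$.
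\end{proof}

By uniqueness, $u$ inherits the symmetries of $\mu_0$. We now compute the dissipation at a moving level.

\begin{lemma}\label{lem:entropy}
For every positive $C^1$ function $k$ on $[\tau,t]$,
\[
U(k(t),u(t))+\int_\tau^t\Big(\dot k\,|\{u>k\}|+D(k,u)\Big)dt'\le U(k(\tau),u(\tau)).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and convex, with $\eta=0$ on $\R_-$ and $\eta'=1$ on $[\delta,\infty)$. Put $H(v):=\int_0^v\eta''(r-k)r^{-m}dr$. Integrating by parts and dropping the viscous term,
\begin{align*}
\frac d{dt}\int\eta(u-k)+\dot k\int\eta'(u-k)&\le-\int\nab H(u)\cdot\nab\g\ast u\\
&=-\frac12\iint\big(H(u(x))-H(u(y))\big)(u(x)-u(y))K(x-y).
\end{align*}
As $\delta\to0$, we have $H(v)\to k^{-m}\indic_{v>k}$. Integrate in time and apply Fatou's lemma.
\end{proof}

Raising the level at the right speed gives all our upper bounds.

\begin{prop}\label{prop:decay}
Inequality \eqref{eq:master} holds with $\mu_0$ and $\mu(t)$ replaced by $u(\tau)$ and $u(\tau+t)$, for any $\tau\ge0$.
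\end{prop}

\begin{proof}
Let $k\ge2$ and $S:=\{u>k\}$, so that $|S|\le\frac12$. If $|S|>0$, choose the smallest $r$ such that balls of radius $r$ in $\T^d$ have measure $2|S|$. Then $r\le C|S|^{1/d}$, and $|B(x,r)\setminus S|\ge|S|$ for every $x$. Therefore
\[
D(k,u)\ge k^{-m}\int_S(u(x)-k)\int_{B(x,r)\setminus S}K(x-y)\,dydx\ge ck^{-m}|S|^{-\al/d}\,U(k,u).
\]
Let $\ell:=\int_{k_0}^{k_1}k^{-\ga}dk$, and let the level move from $k_0$ at time $\tau$ to $k_1$ at time $\tau+t$ according to $\dot kk^{-\ga}=\ell/t$. The function $Y:=U(k,u)$ is Lipschitz and nonincreasing. By Lemma \ref{lem:entropy} and the inequality $A+B\ge A^\theta B^{1-\theta}$, we have a.e.\ on $\{Y>0\}$
\[
-\dot Y\ge\dot k|S|+ck^{-m}|S|^{-\al/d}Y\ge c(\dot kk^{-\ga})^\theta\,Y^{1-\theta}.
\]
We used $(1-\theta)\al/d=\theta$, which makes $|S|$ disappear, and $m(1-\theta)=\ga\theta$. So $Y^\theta$ decreases at rate at least $c(\ell/t)^\theta$ until it vanishes. Finally, $t(\ell/t)^\theta=(t^{d/\al}\ell)^\theta$.
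\end{proof}

The next estimate replaces the finite energy assumption. It uses an entropy of linear growth, as in Boccardo and Gallou\"et \cite{BG}. Define
\[
N_r(t,x):=u(x)^{-m}\int_{|z|<r}|u(x+z)-u(x)|\,|z|^{1-d-\al}dz.
\]

\begin{lemma}\label{lem:flux}
Let $\Omega\subset\T^d$ be open and $r,k,T>0$. If $u\ge k\,(t/T)^{\frac1{1+m}}$ on the $r$-neighborhood of $\Omega$ for $0<t<T$, then
\[
\int_0^T\!\!\int_\Omega N_r\le C\big(Tk^{-m}r^{2-\al}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $u\ge k$ on this neighborhood during a time interval $\mathcal I$. Denote by $u_-$ and $u_+$ the smaller and the larger of $u(x),u(x+z)$. By Lemma \ref{lem:entropy}, $\int_0^\infty D(\la,u)dt\le1$ for every $\la>0$. We multiply by $k^m\la^{-1-m}$ and integrate over $\la>k$. Since $\int_{u_-}^{u_+}\la^{-1-2m}d\la\ge cu_-^{-2m}(u_+-u_-)/u_+$, we get
\[
\int_{\mathcal I}\int_\Omega\int_{|z|<r}\frac{k^m(u_+-u_-)^2}{u_-^{2m}\,u_+\,|z|^{d+\al}}\le C.
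\]
On the other hand, conservation of mass gives
\[
\int_{\mathcal I}\int_\Omega\int_{|z|<r}k^{-m}u_+|z|^{2-d-\al}\le C|\mathcal I|k^{-m}r^{2-\al}.
\]
The geometric mean of the two integrands is $u_-^{-m}(u_+-u_-)|z|^{1-d-\al}$. Hence $\int_{\mathcal I}\int_\Omega N_r\le C(|\mathcal I|k^{-m}r^{2-\al})^{1/2}$ by Cauchy--Schwarz. In the general case, apply this on $(2^{-j-1}T,2^{-j}T)$ with the level $2^{-\frac{j+1}{1+m}}k$, and sum the geometric series over $j\ge0$.
\end{proof}

\section{Existence theory and upper bounds.}

For $0<r<\frac12$, let $\chi_r$ be a standard mollifier supported in $B_r$. Let $G^r$ be the product of $G$ with a smooth radial cutoff at scale $r$, equal to $0$ on $B_{r/2}$ and to $1$ outside $B_r$. Set $F_r[\mu](x):=\int G^r(y-x)d\mu(y)$. Since $G^r$ is odd,
\begin{equation}\label{eq:split}
|J_\ep-u^{-m}F_r[u]|\le CN_r,\qquad|F_r[u]|\le Cr^{1-d-\al}.
\end{equation}
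Lemmas \ref{lem:visc} and \ref{lem:flux} give, for all $r,T>0$,
\begin{equation}\label{eq:N}
\|N_r\|_{L^1((0,T)\times\T^d)}\le C_Tr^{1-\al/2},\qquad\text{with }C_T=CT^{\frac1{2+2m}}\text{ if }T\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textbf{Weak compactness.} We have $u^{-m}\le\Phi^{-m}\in L^1(0,T)$. By \eqref{eq:split} and \eqref{eq:N}, the family $(J_\ep)$ is thus equi-integrable on $(0,T)\times\T^d$. So $t\mapsto\int\phi\,u_\ep(t)$ is equicontinuous for every smooth $\phi$. Along a sequence $\ep\to0$, we obtain $u_\ep(t)\rightharpoonup\mu(t)$ for all $t$. The limit is weakly-$*$ continuous, has mass $1$, and satisfies $\mu(0)=\mu_0$ and $(ii)$. Let $f(t)$ be the density of its absolutely continuous part.

\medskip\noindent\textbf{Convergence almost everywhere.} We have $u^{-m}|\chi_r\ast u-u|\le Cr^{\al-1}N_r$. Treating the set $\{u>L\}$ separately, we find for all $\delta,L>0$
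\[
\big|\{(t,x)\in(0,T)\times\T^d:|\chi_r\ast u_\ep-u_\ep|>\delta\}\big|\le T/L+C\,C_TL^m\delta^{-1}r^{\al/2}.
\]
Hence $\chi_r\ast u_\ep-u_\ep\to0$ in measure as $r\to0$, uniformly in $\ep$. For fixed $r$, $\chi_r\ast u_\ep\to\chi_r\ast\mu$ pointwise. By Lebesgue's differentiation theorem for measures, $\chi_r\ast\mu\to f$ a.e.\ as $r\to0$. It follows that $u_\ep\to f$ in measure, and a.e.\ along a subsequence.

\medskip\noindent\textbf{Convergence of the flux.} For a.e.\ $(t,x)$, the signed measures $(u_\ep(t,y)-u_\ep(t,x))dy$ converge weakly-$*$ to $\mu(t)-f(t,x)dy$. Lower semicontinuity of the weighted total variation, Fatou's lemma and \eqref{eq:N} yield
\[
\int_0^T\!\!\int f(t,x)^{-m}\int_{|y-x|<r}|y-x|^{1-d-\al}\,d\big|\mu(t)-f(t,x)dy\big|(y)\,dxdt\le C_Tr^{1-\al/2}.
\]
So \eqref{eq:field} converges absolutely a.e., and $\|J-f^{-m}F_r[\mu]\|_{L^1}\le C\,C_Tr^{1-\al/2}$. Taking $r=\sqrt d$ in the last display gives $(i)$. For fixed $r$, dominated convergence gives $u_\ep^{-m}F_r[u_\ep]\to f^{-m}F_r[\mu]$ in $L^1$. With \eqref{eq:split} and \eqref{eq:N}, we conclude that $J_\ep\to J$ in $L^1((0,T)\times\T^d)$. Thus $\mu$ is a weak solution.

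\medskip\noindent\textbf{Proof of $(iii)$ and $(v)$.} Note that
\[
U(k,\mu)=\sup_{\phi\in C(\T^d,[0,1])}\int\phi\,(d\mu-k\,dx)=1-\int\min(f,k)dx.
\]
By the first formula, $U(k,\cdot)$ is weakly-$*$ lower semicontinuous and $U(k,u_\ep(0))\le U(k,\mu_0)$. So Proposition \ref{prop:decay} gives $(v)$. By the second formula, $U(k,u_\ep(\tau))\to U(k,\mu(\tau))$ for all $k$, at every time $\tau$ such that $u_\ep(\tau)\to f(\tau)$ a.e. Call such a time good; almost every time is good. Lemma \ref{lem:entropy} and Fatou's lemma give $(iii)$ with the strict inequality $f(y)<k$ in the definition of $D$. Applying this at the level $k+\delta$ and letting $\delta\downarrow0$ gives $(iii)$ as stated.

\medskip\noindent\textbf{Proof of $(iv)$.} Let $\tau>T_*$. Choose a good time $\tau'\in(T_*,\tau)$ and $k\ge\max(2,\|\mu(\tau')\|_{L^\infty})$. Then $U(k,u_\ep(\tau'))\to0$, and Proposition \ref{prop:decay} shows that, for small $\ep$,
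\begin{equation}\label{eq:twosided}
\Phi(\tau)\le u_\ep\le2k\quad\text{on }[\tau,\infty)\times\T^d.
\end{equation}
Since $\hat\g(n)\to0$, this implies $E(u_\ep(\tau))\to E(\mu(\tau))$. We also have $E(u_\ep(0))\le E(\mu_0)$. Finally, $\frac d{dt}E(u)\le-\int u^m|J_\ep|^2$, and we conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} $(i)$--$(iv)$]
By \eqref{eq:master}, we have $\mu(t)\le k_1$ as soon as $k_1>k_0\ge2$ and
\[
t^{d/\al}\int_{k_0}^{k_1}k^{-\ga}dk\ge C\,U(k_0,\mu_0).
\]
Taking $k_0=2$ and using $U\le1$ gives $(i)$ and $(ii)$. Taking $k_1=2k_0=2k$ shows that $\mu(t)\le2k$ whenever $t^{d/\al}\ge Ck^{\ga-1}U(k,\mu_0)$. This is the bound on $T_*$ in $(iii)$. If $\mu_0\in L^\ga$, then $k^{\ga-1}U(k,\mu_0)\le\int_{\mu_0>k}\mu_0^\ga\to0$ as $k\to\infty$. For $(iv)$, use $U(k,\mu_0)\le\frac{k^{1-p}}{p-1}\|\mu_0\|^p_{L^{p,\infty}}$.
\end{proof}

\section{Singular lower barriers.}

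Although no general comparison principle is available, even solutions can be compared with radial barriers that are not steeper than $|x|^{-\al/m}$. For $0<\rho\le\frac18$, put
\[
\beta:=d-\frac\al m,\qquad I=I(\rho):=\int_\rho^1r^{\beta-1}dr,\qquad R=R(x):=|x|+\rho.
\]
Note that $\beta$ has the sign of $\ga-1$, and that $R^\beta\le CI$ on $\T^d$. In this section, the constants do not depend on $\rho$.

\begin{lemma}\label{lem:barrier}
There is a smooth function $\psi\asymp R^{-\al/m}$ on $\T^d$ with the following property. If $\mu_0$ is even and $\ep\le\rho^2$, then $\kappa(t):=\min_x u(t,x)/\psi(x)$ satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:kappa}
\dot\kappa\ge\kappa^{-m}\Big(\frac cI\int_{B_\rho}u\,dx-C\kappa\Big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{The profile.} Take a smooth $\chi:\R_+\to[0,1]$, equal to $1$ on $[2\rho,\frac14]$ and to $0$ outside $[\rho,\frac13]$, with $|r\chi'|\le C$. Fix $c_0>0$ independent of $\rho$ such that $c_0r^\beta\le I$ on $[\rho,1]$. For $x\in[-\frac12,\frac12]^d$, define
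\[
\nu(r):=\al\chi(r)\Big(1-\frac{c_0r^\beta}I\Big),\qquad w(x):=\exp\Big(-\int_{|x|}^1\nu(r)\frac{dr}r\Big),\qquad\psi:=w^{-1/m}\ge1.
\]
We have $0\le\nu\le\al$, $|r\nu'|\le C$ and $\int_\rho^1(\al-\nu)\frac{dr}r\le C$. Hence
\[
w\asymp R^\al,\qquad|\nab^j\psi|\le CR^{-j}\psi\quad(j=1,2),\qquad\al-\nu(|x|)\ge cR^\beta/I.
\]

\medskip\noindent\textbf{A positivity property.} Let $\mathcal Lv:=\div(w\nab\g\ast v)$. Suppose that $v\ge0$ is smooth, periodic and even, and that $v(x)=0$. Since $\nab w=\nu w\,x/|x|^2$, the formulas \eqref{eq:whole} give
\[
\mathcal Lv(x)=w(x)\int_{\R^d}\Big(\al-\nu+\nu\frac{x\cdot y}{|x|^2}\Big)\frac{v(y)}{|x-y|^{d+\al}}dy.
\]
The principal value at infinity can be taken over balls centered at $0$: for a ball of radius $L$, the change of center costs $O(L^{-\al})$. As $v$ is even, we may replace $x\cdot y\,|x-y|^{-d-\al}$ by
\[
\tfrac12\,x\cdot y\,\big(|x-y|^{-d-\al}-|x+y|^{-d-\al}\big)\ge0.
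\]
Dropping this term and keeping only $y\in B_\rho$ in the other one, we obtain
\begin{equation}\label{eq:pos}
\mathcal Lv(x)\ge(\al-\nu)\,w\,R^{-d-\al}\int_{B_\rho}v\ge\frac cI\,\psi(x)\int_{B_\rho}v\ge0.
\end{equation}

\medskip\noindent\textbf{The barrier itself.} We claim that $\mathcal L\psi\ge-C\psi$. Fix $x$ and a cutoff $\zeta\in C_c^\infty((\frac12,2),[0,1])$ equal to $1$ near $1$. Set $\psi_1:=\psi\,\zeta(\psi/\psi(x))$. By \eqref{eq:pos}, $\mathcal L(\psi-\psi_1)(x)\ge0$. On the support of $\psi_1$ we have $R(y)\asymp R(x)=R$. So $\psi_1$ is supported in $B_{CR}$, and $\|\nab^j\psi_1\|_{L^\infty}\le CR^{-j}\psi(x)$ for $j\le2$. Using the parity of $K$ and $G$, this gives
\[
|\D\g\ast\psi_1(x)|\le CR^{-\al}\psi(x),\qquad|\nab\g\ast\psi_1(x)|\le CR^{1-\al}\psi(x).
\]
Since $w+R|\nab w|\le CR^\al$, the claim follows.

\medskip\noindent\textbf{Conclusion.} Let $x$ be a minimum point of $u/\psi$ and $v:=u-\kappa\psi\ge0$. At $x$, the functions $u^{-m}$ and $\kappa^{-m}w$ have the same value and the same gradient, and $\D u\ge\kappa\D\psi$. Therefore, at $x$,
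\[
\psi\dot\kappa=\p_tu\ge\kappa^{-m}(\mathcal Lv+\kappa\mathcal L\psi)-C\ep\rho^{-2}\kappa\psi.
\]
We apply \eqref{eq:pos} with $\int_{B_\rho}v\ge\int_{B_\rho}u-C\kappa\rho^\beta$ and $\rho^\beta\le CI$. For the viscous term, note that $\kappa\le\min u\le1$, so that $\ep\rho^{-2}\kappa\le\kappa^{1-m}$. This proves \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} $(v)$ and $(vi)$]
\textbf{Proof of $(vi)$.} Recall that $d/\ga=\al/m$. Since the mass is $1$, we have $A\asymp1$ and $\mu_0\ge c\psi$. Hence $\kappa(0)\ge c/2$ for $\ep$ small, depending on $\rho$. By \eqref{eq:kappa}, $\frac d{dt}\kappa^m\ge-C$. So $u\ge cR^{-\al/m}$ on a time interval that does not depend on $\rho$. Let $\ep\to0$, then $\rho\to0$.

\medskip\noindent\textbf{Proof of $(v)$.} Take $\phi\in C_c^\infty(B_\rho,[0,1])$ with $\phi(0)=1$ and $|\nab^j\phi|\le C\rho^{-j}$ for $j\le2$. For small $\ep$, we have $\int\phi\,u(0)\ge\frac78$. Let $\la\in(0,1)$ be a constant to be chosen, and let $T\in(0,\la I^{-m}]$ be the largest time such that $\int\phi\,u\ge\frac12$ on $[0,T]$.

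On this interval, \eqref{eq:kappa} gives $\frac d{dt}\kappa^{1+m}\ge c/I$ whenever $\kappa\le c/I$. As $t\le I^{-m}$, we deduce that $\kappa^{1+m}\ge ct/I$. Thus $u\ge k(t/T)^{\frac1{1+m}}$ on $B_{2\rho}$, where
\[
k:=c\,(T/I)^{\frac1{1+m}}\rho^{-\al/m}\qquad\text{satisfies}\qquad Tk^{-m}\le C\la^{\frac1{1+m}}\rho^\al.
\]
By \eqref{eq:split} and Lemma \ref{lem:flux}, both with $r=\rho$,
\[
\int_0^T\!\!\int_{B_\rho}|J_\ep|\le C\big(Tk^{-m}\rho^{2-\al}\big)^{1/2}+CTk^{-m}\rho^{1-\al}\le C\la^{\frac1{2+2m}}\rho.
\]
Testing \eqref{eq:visc} with $\phi$ then gives
\[
\int\phi\,u(T)\ge\tfrac78-C\la^{\frac1{2+2m}}-C\ep\rho^{-2}I^{-m}.
\]
This exceeds $\frac12$ if $\la$ is small, independently of $\rho$, and $\ep$ is small. Hence $T=\la I^{-m}$. In the limit $\ep\to0$,
\[
\mu(t)(B_\rho)\ge\tfrac12\qquad\text{whenever }t\le\la I(\rho)^{-m}.
\]
If $\ga>1$, then $I\le1/\beta$ and we let $\rho\to0$. Otherwise, we use $\|\mu(t)\|_{L^\infty}\ge c\rho^{-d}$. If $\ga=1$, then $I=\log(1/\rho)$ and we take $\rho=\exp(-(\la/t)^{1/m})$. If $\ga<1$, then $I\le\rho^\beta/|\beta|$ and we take $\rho=Ct^{1/(\al-md)}$. These choices satisfy $\rho\le\frac18$ when $t\le c$.
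\end{proof}

\section{Smoothness and shocks.}

With $a(u):=u^{-m}$ and $P:=\g\ast u$, equation \eqref{eq:visc} reads
\begin{equation}\label{eq:nondiv}
\p_tu=a(u)\D P+a'(u)\nab P\cdot\nab u+\ep\D u.
\end{equation}

\subsection{Smoothness when $\al\ge1$.}

In view of \eqref{eq:twosided}, we shift time and assume that $0<k_-\le u\le k_+$ on $[0,\infty)\times\T^d$. The constants may now depend on $k_\pm$, but not on $\ep$. We begin with a modulus of continuity, using the two-point method of Kiselev, Nazarov and Volberg \cite{KNV} in the time-dependent form of \cite{Kis}.

\begin{prop}\label{prop:modulus}
If $\al\ge1$, $0<t\le1$ and $0<|x-y|\le e^{-4}$, then
\[
|u(t,x)-u(t,y)|\le\frac C{t\log(1/|x-y|)}.
\]
\end{prop}

\begin{proof}
Let $\delta\in(0,1)$ be small and $A$ large, to be chosen in this order. For $\xi\le e^{-4}$, set
\[
L:=\log\frac1\xi,\qquad\om(t,\xi):=\delta\log\Big(1+\frac A{tL}\Big),
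\]
and extend $\om$ by a constant for $\xi\ge e^{-4}$. Then $\om'=\p_\xi\om=\frac{\delta A}{\xi L(tL+A)}$. It follows that $\xi^{1/2}\om'$ is nonincreasing, so that $\om$ is concave, and that
\begin{equation}\label{eq:omega}
\xi\om'\le\min(\delta,\om)/L,\qquad|\p_t\om|\le\om/t.
\end{equation}
It suffices to prove that $u(t,x)-u(t,y)<\om(t,|x-y|)$ for $x\ne y$ and $0<t\le1$. Since $u$ is smooth, this holds when $t$ or $|x-y|$ is small. If it fails, equality occurs at a first time $t$, at points with $x-y=\xi e$, $|e|=1$, $\xi>0$. There $\om\le k_+$, so $tL\ge c_\delta A$. Taking $A$ large thus makes $L$ as large as we wish, and $1/t\le C_\delta\,\xi^{-\al}/A$. Moreover,
\[
\nab u(x)=\nab u(y)=\om'e,\qquad\D u(x)\le\D u(y),\qquad\p_tu(x)-\p_tu(y)\ge-\om/t,
\]
where $\om$ and $\om'$ are evaluated at $(t,\xi)$.

We split \eqref{eq:nondiv} at $x$ as
\begin{multline*}
\p_tu(x)-\ep\D u(x)=\mathrm{p.v.}\!\int_{|z|<3\xi}K_x(z)(u(x+z)-u(x))dz\\
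+a(u(x))\int_{|z|\ge3\xi}K(z)(u(x+z)-u(x))dz+a'(u(x))\,\om'e\cdot V(x),
\end{multline*}
where $K_x:=a(u(x))K+a'(u(x))\om'e\cdot G$ and $V(x):=\int_{|z|\ge3\xi}G(z)u(x+z)dz$. We do the same at $y$ and estimate the difference term by term.

\medskip\noindent\textbf{Short range.} Since $\xi\om'\le1/L$ is small, $K_x,K_y\ge c|z|^{-d-\al}$ for $|z|<3\xi$. The functions
\[
v_1(\zeta):=u(y)+\om(|\zeta-y|)-u(\zeta),\qquad v_2(\zeta):=u(\zeta)-u(x)+\om(|\zeta-x|)
\]
are nonnegative. By concavity of $\om$ and $|\xi e\pm z|\le\xi\pm e\cdot z+|z|^2/(2\xi)$,
\begin{align*}
u(x+z)-u(x)&\le\om'\big(e\cdot z+|z|^2/(2\xi)\big)-v_1(x+z),\\
u(y)-u(y+z)&\le\om'\big(-e\cdot z+|z|^2/(2\xi)\big)-v_2(y+z).
\end{align*}
As $K$ is even, the terms in $\om'$ contribute at most $C\om'\xi^{1-\al}(1+\xi\om')\le C\om'\xi^{1-\al}$. On the ball of center $x+\frac32\xi e$ and radius $\xi/2$, the distances to $x$ and $y$ lie between $\xi$ and $3\xi$. There
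\[
v_1+v_2=\om(|\zeta-y|)+\om(|\zeta-x|)-\om(\xi)\ge\om.
\]
So the terms in $v_1,v_2$ contribute at most $-c\,\om\,\xi^{-\al}$.

\medskip\noindent\textbf{Long range.} Both $u(x+z)-u(x)$ and $u(y)-u(y+z)$ are at most
\[
\om(\xi+|z|)-\om(\xi)\le2\om'(\xi|z|)^{1/2},
\]
because $\xi^{1/2}\om'$ is nonincreasing. The contribution is at most $C\om'\xi^{1-\al}$.

\medskip\noindent\textbf{Drift.} The bounds on $G$ and $\nab G$ give $|V(x)-V(y)|\le C\xi^{1-\al}$ and, since $\al\ge1$, $|V|\le C\xi^{1-\al}L$. As $|a'(u(x))-a'(u(y))|\le C\om$, the contribution is at most $C\om'\xi^{1-\al}(1+\om L)$.

\medskip
Adding up and using \eqref{eq:omega}, we obtain
\[
-C_\delta A^{-1}\om\,\xi^{-\al}\le-\om/t\le\om\,\xi^{-\al}\big(-c+C/L+C\delta\big).
\]
This is impossible for $\delta$ small and $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg} $(i)$]
We follow the nonlinear maximum principle of Constantin and Vicol \cite{CoV}. By Proposition \ref{prop:modulus}, after an arbitrarily small shift in time, $u(t)$ has the modulus of continuity $\varpi(r):=C/\log(e+1/r)$ for all $t\ge0$. We bound $W:=\nab^ju$ by induction on $j\ge1$, with a further small shift at each step.

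Let $N(t):=\max|W|$ be attained at $x$, and put $\mathcal D:=\int K(z)|W(x+z)-W(x)|^2dz$. At $x$, we have $W\cdot\D\g\ast W=\frac12\D\g\ast|W|^2-\frac12\mathcal D\le-\frac12\mathcal D$. Differentiating \eqref{eq:nondiv}, we find
\begin{equation}\label{eq:Ndot}
N\dot N+c\mathcal D\le CN\mathcal R,\qquad
\mathcal R:=\sum_{i=1}^j|\nab^i(a(u))||\nab^{j+2-i}P|+|\nab P|\,\big|\nab^{j+1}(a(u))-a'(u)\nab W\big|.
\end{equation}
By Cauchy--Schwarz, for $0<r<\frac12$,
\begin{equation}\label{eq:Dlow}
N\le|\chi_r\ast W(x)|+Cr^{\al/2}\mathcal D^{1/2}.
\end{equation}
We show that $\mathcal D\ge cN^{2+\al}$ and $N\mathcal R=o(\mathcal D)$ as $N\to\infty$.

\medskip\noindent\textbf{The case $j=1$.} Here $|\chi_r\ast W|\le C\varpi(r)/r$. For $N$ large, choose $r$ so that this bound equals $N/2$. Then $Nr=2C\varpi(r)$, so $r\le C/N$, and \eqref{eq:Dlow} gives $\mathcal D\ge cN^2r^{-\al}\ge cN^{2+\al}$.

In $\nab^2P=\nab\g\ast W$, write $G=(G-G^r)+G^r$. Cauchy--Schwarz for the first part, and an integration by parts for the second, give
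\[
|\nab^2P(x)|\le Cr^{1-\al/2}\mathcal D^{1/2}+C\varpi(r)r^{-\al}\le Cr^{1-\al/2}\mathcal D^{1/2}.
\]
Since $\al\ge1$, we also have
\[
|\nab P|\le C\int_0^{\sqrt d}\min(Nh,\varpi(h))\,h^{-\al}dh\le Cr^{1-\al}\log\log(1/r).
\]
Using $N^2r^{-\al}\le C\mathcal D$, we conclude that
\[
N\mathcal R\le CN^2|\nab^2P|+CN^3|\nab P|\le C\varpi(r)\log\log(1/r)\,\mathcal D=o(\mathcal D).
\]

\medskip\noindent\textbf{The case $j\ge2$.} Now $u$ is bounded in $C^{j-1}$, so $|\chi_r\ast W|\le C/r$. Taking $r=2C/N$ in \eqref{eq:Dlow} gives $\mathcal D\ge cN^{2+\al}$. Fix $\sigma\in(\al-1,1)$. For $N\ge1$,
\[
|\nab^iP|\le C\quad(1\le i<j),\qquad|\nab^jP|\le C\|\nab^{j-1}u\|_{C^\sigma}\le CN^\sigma,\qquad|\nab^{j+1}P(x)|\le C\mathcal D^{1/2}.
\]
Also $|\nab^i(a(u))|\le C$ for $i<j$, while $\nab^j(a(u))$ and $\nab^{j+1}(a(u))-a'(u)\nab W$ are $O(N)$. Hence $N\mathcal R\le CN\mathcal D^{1/2}+CN^{2+\sigma}=o(\mathcal D)$, because $\sigma<\al$.

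\medskip
In both cases, \eqref{eq:Ndot} gives $\dot N\le-cN^{1+\al}$ whenever $N\ge C$, and so $N\le C(1+t^{-1/\al})$. All spatial derivatives of $u_\ep$ are thus bounded uniformly in $\ep$ after any time $\tau>T_*$. The equation then bounds the time derivatives, and the limit $\mu$ is smooth.
\end{proof}

\subsection{Shocks when $\al<1$.}

At small scales, the equation reduces to a scalar conservation law driven by the large-scale pressure gradient. A bound on the total variation makes this rigorous.

\begin{proof}[Proof of Theorem \ref{thm:reg} $(ii)$]
Fix a nonzero $\phi\in C_c^\infty(-1,1)$ with $\int\phi=0$ and $|\phi|\le\frac14$. For small $\la>0$, consider
\[
\mu_0^\la(x):=1+\tfrac12\sin(2\pi x_1)+\phi(x_1/\la),\qquad x\in[-\tfrac12,\tfrac12]^d.
\]
The viscous solutions take values in $[\frac14,\frac74]$ and depend only on $x_1$. They solve the one-dimensional equation with the same $\al$, up to a constant factor in $\g$. We may therefore assume that $d=1$. The constants below do not depend on $\ep$ or $\la$.

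\medskip\noindent\textbf{Total variation.} Let $B'=1/a$. By \eqref{eq:nondiv}, the function $q:=B(u)$ solves
\[
q_t=P_{xx}+b\,q_x+\ep q_{xx},\qquad b:=a'(u)\big(P_x+\ep u_x/a(u)\big).
\]
In one dimension, transport preserves the total variation. Since $q_x$ and $u_x$ have the same sign,
\[
\frac d{dt}\int|q_x|\le\int\sgn(u_x)\,\D\g\ast u_x\le0.
\]
So any limit $\mu=\mu^\la$ has total variation at most $C$ at all times. Write now $P=\g\ast\mu$. For an interval $\mathcal I$, we have $\int_{\mathcal I}|\mu(x+z)-\mu(x)|dx\le C\min(|z|,|\mathcal I|)$. As $\al<1$, this implies
\begin{equation}\label{eq:Pxx}
\int_{\mathcal I}|P_{xx}|dx\le C|\mathcal I|^{1-\al}.
\end{equation}
Moreover, $G\in L^p$ for some $p>1$, so $P_x$ is bounded and continuous in $(t,x)$. The flux $a(\mu)P_x$ thus has bounded variation in $x$, uniformly in time. It follows that $\|\mu(t)-\mu(t')\|_{L^1}\le C|t-t'|$ and $\mu\in BV((0,T)\times\T)$.

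\medskip\noindent\textbf{Rescaling.} Suppose that, along a sequence $\la\to0$, there are limits $\mu^\la$ that are continuous on $(0,T)\times\T$. A continuous $BV$ function obeys the classical chain rule $D\eta(\mu)=\eta'(\mu)D\mu$ for $\eta\in C^1$ \cite[Theorem 3.96]{AFP}. Hence, for smooth $\eta$ and $Q'=\eta'a'$,
\begin{equation}\label{eq:renorm}
\p_t\eta(\mu)=\p_x\big(Q(\mu)P_x\big)+\big(\eta'(\mu)a(\mu)-Q(\mu)\big)P_{xx}.
\end{equation}
The functions $\mu^\la(\la t,\la x)$ are locally bounded in $BV$ in space, and Lipschitz in time with values in $L^1_{loc}$, uniformly in $\la$. A subsequence converges in $C_{loc}([0,\infty),L^1_{loc}(\R))$ to some $v$ with $v(0)=1+\phi$.

We have $\|\mu^\la(\la t)-1-\frac12\sin(2\pi\,\cdot)\|_{L^1}\le C\la(1+t)$, and this difference is bounded. So $P_x(\la t,\la x)$ converges locally uniformly to the constant
\[
V_0:=\big(\p_x\g\ast\tfrac12\sin(2\pi\,\cdot)\big)(0)>0.
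\]
By \eqref{eq:Pxx}, $\la P_{xx}(\la t,\la x)\to0$ in $L^1_{loc}$. Thus \eqref{eq:renorm} becomes $\p_t\eta(v)=V_0\,\p_xQ(v)$ in the limit, with initial value $\eta(1+\phi)$.

\medskip\noindent\textbf{Contradiction.} Let $\eta$ tend to $\indic_{(k,\infty)}$, with $\eta'\ge0$ supported just above $k$. Then $\indic_{v>k}$ solves the linear transport equation with constant speed $-V_0a'(k)$. Up to null sets,
\[
\{v(t)>k\}=\{1+\phi>k\}-tV_0a'(k).
\]
Take $1<k_1<k_2<1+\max\phi$. The two corresponding sets are bounded, have positive measure, and move at different speeds, so they are disjoint for large $t$. But $\{v(t)>k_2\}\subset\{v(t)>k_1\}$. This contradiction shows that, for all small $\la$, no limit $\mu^\la$ is continuous on $(0,T)\times\T$.
\end{proof}

\end{document}
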